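\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tRe}{Re}
\DeclareMathOperator{\tIm}{Im}

\begin{document}

\title{\bf The optimal run time of adiabatic\\ ground state preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ground state can be carried along a linear interpolation of two
Hamiltonians by a sufficiently slow schedule. We determine how short the
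schedule can be if only a lower bound $g(s)$ on the gap is known and the
error must not exceed $\eps$. In the limit of small gaps, followed by
$\eps\to0$, the optimal run time is asymptotic to
$\frac8\pi\log(1/\eps)\int_0^1g(s)^{-2}\,\D s$. Thus the local schedule of
Roland and Cerf, run at the speed suggested by the Landau--Zener formula,
works in every dimension, and no other schedule, monotone or not, gains
even a constant factor. For arbitrary Lipschitz gap bounds and high
precision we find the optimal run time up to absolute constants. It contains
an additional term of order $\log(1/\eps)\log\log(1/\eps)$, caused by the
two ends of the path.
\end{abstract}

\section{Introduction and main results}

Adiabatic evolution is the mechanism behind quantum annealing, adiabatic
quantum computation \cite{FGGS} and many methods of state preparation; see
\cite{AlLi} for a review. In these applications the path of Hamiltonians is
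given, while the schedule according to which it is traversed can be chosen.
Which schedule is the best one, and how much time it needs, is a basic
question of the subject.

We study the linear interpolation
\begin{equation}\label{path}
H(s)=H_0+sV,\qquad V=H_1-H_0,\qquad \|V\|\le1,
\end{equation}
of two Hermitian matrices of arbitrary size. The bound on $V$ fixes the unit
of time. A \emph{schedule} of length $T$ is any measurable function
$s:[0,T]\to[0,1]$. If $\ph(s)$ is the normalized ground state of $H(s)$ and
\[
\I\,\partial_tU(t)=H(s(t))\,U(t),\qquad U(0)=1,
\]
then the \emph{error} of the schedule is
$(1-|\langle\ph(1),U(T)\ph(0)\rangle|^2)^{1/2}$.

The information available for designing a schedule is typically a lower bound
on the gap. We call $g:[0,1]\to(0,1]$ a \emph{gap profile} if
$|g(s)-g(s')|\le|s-s'|$, and we write $g_*=\min g$. Let $\cC(g)$ be the class
of all paths \eqref{path} whose lowest eigenvalue is simple and at distance at
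least $g(s)$ from the rest of the spectrum, for every $s\in[0,1]$. The
quantity of interest is
\[
T_*(g,\eps)=\inf\{T:\text{ some schedule of length $T$ has error $\le\eps$
on all of }\cC(g)\}.
\]
Throughout we put $N=\log(1/\eps)$.

There is a natural guess for $T_*$. The matrix
\begin{equation}\label{LZ}
H(s)=\begin{pmatrix}s-k&\delta\\ \delta&k-s\end{pmatrix}
\end{equation}
has an avoided crossing with gap $2\delta$ at $s=k$. By the Landau--Zener
formula \cite{Ze}, a sweep over the whole real line at speed $v$ produces the
transition amplitude $\exp(-\pi\delta^2/2v)$. If a crossing with
$2\delta=g(k)$ may be located at any $k$, one is led to
\begin{equation}\label{guess}
\dot s=\frac{\pi\,g(s)^2}{8N},\qquad T=\frac8\pi\,N\int_0^1\frac{\D s}{g(s)^2}.
\end{equation}
The rule $\dot s\propto g^2$ is the local schedule of Roland and Cerf
\cite{RoCe}, see also \cite{DMV}. This reasoning gives neither an upper nor a
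lower bound for $T_*$. A path in $\cC(g)$ may involve many levels and many
crossings, and the motion has to be started and stopped. On the other hand, a
schedule might save time by exploiting interference. For a fixed pair
$H_0,H_1$, optimal control does lead to schedules with jumps \cite{Br}.

Let us recall what is known. The standard estimate of Jansen, Ruskai and
Seiler \cite{JRS} gives the run time $\Or(\eps^{-1}g_*^{-3})$. Elgart and
Hagedorn \cite{ElHa} obtained $g_*^{-2}$ up to a power of $\log(1/g_*)$, and
very recently Cunningham \cite{Cu} proved
$\Or(\eps^{-1}g_*^{-2}\log(1/g_*))$ for ground states and constant speed.
Schedules that are flat at both ends improve the dependence on $\eps$
\cite{Ne,LRH}. With Gevrey schedules the time grows like $N^{1+\alpha}$,
$\alpha>0$, and like $g_*^{-3}$ \cite{GMC}. Bounds that are optimal in both
parameters up to logarithmic factors are available for special paths
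\cite{AnLi,ScLl}. Guo and An \cite{GuAn} analyze the schedules
$\dot s\propto g^p$ and show that for linear gaps $p=3/2$ minimizes the upper
bound of \cite{JRS}. As they point out, this does not decide which schedule
minimizes the actual error. In the other direction, Boixo and Somma
\cite{BoSo} proved a worst-case lower bound of the order of the length of the
eigenpath divided by the gap.

Our first result is that \eqref{guess} is correct for small gaps, including
the constant.

\begin{theorem}\label{sharp}
Let $G$ be a gap profile and $I_G=\frac8\pi\int_0^1G(s)^{-2}\,\D s$. There is
a constant $C_G$, depending only on $\min G$, such that for every
$\eps\in(0,1)$
\[
N I_G\le\liminf_{h\to0}h^2\,T_*(hG,\eps)\le\limsup_{h\to0}h^2\,T_*(hG,\eps)
\le\big(N+\log(1+N)+C_G\big)I_G .
\]
\end{theorem}

The second result is uniform in the profile. In particular it covers gaps
with narrow minima.

\begin{theorem}\label{uniform}
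There are absolute constants $c,C,\eps_0>0$ such that for every gap profile
$g$ and every $\eps\le\min\{\eps_0,g_*^2\}$
\[
c\,\mathcal T\le T_*(g,\eps)\le C\,\mathcal T,\qquad
\mathcal T=N\int_0^1\frac{\D s}{g(s)^2}
+\Big(\frac1{g(0)}+\frac1{g(1)}\Big)N\log N .
\]
\end{theorem}

\begin{remark}
The upper bounds are attained by increasing analytic schedules and do not
depend on the dimension or on $\|H_0\|$. The lower bounds use only real
$2\times2$ matrices of bounded norm. They apply to schedules with pauses and
reversals. They also apply to $\{0,1\}$-valued schedules, that is, to the
alternating protocols of \cite{FGG} with nonnegative angles of sum $T$.
\end{remark}

\begin{remark}
We do not require $s(0)=0$ and $s(T)=1$. These conditions can be imposed at an
arbitrarily small cost in the error, since changing a schedule changes the
error by at most the $L^1$-norm of the difference.
\end{remark}

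\begin{remark}
Both theorems concern the worst case in $\cC(g)$. A schedule tuned to one
completely known path may be shorter. We do not determine the sharp constant
in front of $N\log N$. For general profiles and $\eps>g_*^2$,
Propositions~\ref{upper2} and \ref{bulk} still give upper and lower bounds,
but these can differ by logarithmic factors.
\end{remark}

The proofs are arranged as follows. In Section~2 we construct superadiabatic
vectors by propagating the ground state in imaginary time, and we bound their
coupling to the excited states. A scalar comparison produces the
Landau--Zener exponent in every dimension. Section~3 contains the two
schedules and the upper bounds. In Section~4 we attach to an arbitrary
schedule a measure of total mass $T$ and show that success on the paths
\eqref{LZ} forces a lower bound on its Poisson integral. This completes the
proof of Theorem~\ref{sharp}. The term $N\log N$ is derived in Section~5,
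where we finish the proof of Theorem~\ref{uniform}. That term has the
following consequence.

\begin{corollary}\label{cor}
Fix a gap profile $g$ and let $g_{\rm e}=\min\{g(0),g(1)\}$. Let $\eps_*(T)$
be the infimum, over schedules of length $T$, of the worst error on $\cC(g)$.
With absolute constants $c,C>0$ and for all sufficiently large $T$,
\[
\exp(-Cg_{\rm e}T/\log T)\le\eps_*(T)\le\exp(-cg_{\rm e}T/\log T).
\]
\end{corollary}

\begin{proof}
Waiting at $s=1$ prolongs a schedule without changing its error. For fixed
$g$ and large $N$, Theorem~\ref{uniform} shows that $T_*$ is comparable to
$g_{\rm e}^{-1}N\log N$. Inverting this relation gives the claim.
\end{proof}

Thus in exponential estimates based on boundary cancellation, such as that of
\cite{LRH}, the rate cannot be uniform in the order of the cancellation.

Several of our tools have predecessors. Estimating transitions through the
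exponentially small coupling in a superadiabatic representation is the method
of \cite{Be,Ne,BeTe}, where the representation comes from a truncated
asymptotic series. Complex time is the classical route to exact exponents
\cite{JKP}, and precise exponential bounds for general Hamiltonians were
obtained microlocally in \cite{Ma}. Our use of vertical segments only is close
in spirit to continuous averaging \cite{TrZu}. The concavity of the ground
state energy is exploited, in a different way, in \cite{Cu}. The switching
function in Section~3 is taken from double exponential quadrature \cite{TaMo},
where a rate of the form $\exp(-cn/\log n)$ is optimal as well \cite{Su}.
Finally, Proposition~\ref{poisson} is a localized relative of the nonlinear
Parseval relation, which is used in \cite{Ep} to minimize the energy of
magnetic resonance pulses.

Below, $c$ and $C$ denote positive absolute constants whose values may change.

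\section{Superadiabatic vectors}

For nonzero vectors let $\dist(p,q)=|p\wedge q|/(|p||q|)$. This is the norm of
the difference of the projections onto $p$ and $q$, and the error of a
schedule equals $\dist(U(T)\ph(0),\ph(1))$. For a matrix $R$ we denote by
$\Lambda^2R$ the map $p\wedge q\mapsto Rp\wedge Rq$.

Let $\cH(z)$ be a matrix function, holomorphic in an open rectangle containing
the real interval $[x_0,x_1]$ and Hermitian for real $z$. Let $U(z,z')$ solve
$\I\partial_zU=\cH(z)U$ with $U(z',z')=1$. Given a Lipschitz family of unit
vectors $\ph_x$, we use $U(x,z)\ph_x$, where $x=\tRe z$, as a superadiabatic
vector at time $x$. Its coupling to the orthogonal complement is governed by
\begin{equation}\label{kappa}
\kappa(z)=\frac{\|\Lambda^2U(x,z)\|}{|U(x,z)\ph_x|^2}.
\end{equation}

\begin{proposition}\label{contour}
Let $\Gamma$ be a Lipschitz curve in the rectangle from $x_0$ to $x_1$, along
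which $x=\tRe z$ stays in $[x_0,x_1]$. Then
\[
\dist\big(U(x_1,x_0)\ph_{x_0},\ph_{x_1}\big)\le
\int_\Gamma\kappa(z)\Big(|\ph_x\wedge\cH(z)\ph_x|\,|\D z|
+|\partial_x\ph_x|\,|\D x|\Big).
\]
\end{proposition}

\begin{proof}
Along $\Gamma$ the vector $\Psi=U(x_1,z)\ph_x$ moves from
$U(x_1,x_0)\ph_{x_0}$ to $\ph_{x_1}$. The left hand side is therefore at most
$\int|\Psi\wedge\D\Psi|/|\Psi|^2$. We have
\[
\D\Psi=U(x_1,z)\big(\I\cH(z)\ph_x\,\D z+\partial_x\ph_x\,\D x\big).
\]
Now write $U(x_1,z)=U(x_1,x)U(x,z)$ and use that the first factor is unitary.
\end{proof}

Note that $U(x,x+\I Y)=R(Y)$, where $R'(u)=-\cH(x+\I(Y-u))R(u)$ and $R(0)=1$.
Adding a scalar function to the generator does not change $\kappa$. So we
consider the following situation. Let $\ph$ be a unit vector and $K$ a
Hermitian matrix with $K\ph=0$ and $K\ge\gamma>0$ on $\ph^\perp$. Put
$\|p\|_K^2=\langle p,(K+\gamma)p\rangle$ and, for a continuous matrix function
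$B$,
\[
R'=-(K+B(u))R,\qquad R(0)=1,\qquad
\kappa=\frac{\|\Lambda^2R(Y)\|}{|R(Y)\ph|^2}.
\]

\begin{lemma}\label{contraction}
{\rm(a)} If $|\langle p,B(u)q\rangle|\le\frac1{25}\|p\|_K\|q\|_K$ for all
$p,q$ and all $u\in[0,Y]$, then $\kappa\le\e^{-4\gamma Y/5}$.

{\rm(b)} If $B(u)=\I v(Y-u)V$ with $V$ Hermitian, $\|V\|\le1$ and
$0\le vY\le\gamma/2$, then $\kappa\le\e^{-\pi\gamma Y/4}$ and
$|R(Y)\ph|^2\ge\e^{-\gamma Y}$.
\end{lemma}

\begin{proof}
Let $p,q$ be linearly independent and let $\Pi$ be the orthogonal projection
onto the span of $Rp$ and $Rq$. Then
\begin{equation}\label{area}
(\log|Rp\wedge Rq|)'=-\tRe\tr\Pi(K+B),\qquad \tr\Pi K\ge\gamma,
\end{equation}
the inequality being a consequence of the min-max principle. Let $\chi=R\ph$,
let $a=|\langle\ph,\chi\rangle|$, and let $b$ be the norm of the component of
$\chi$ in $\ph^\perp$.

(a) Put $\alpha=1/25$. Since $|\tr\Pi B|\le\alpha(\tr\Pi K+2\gamma)$, we get
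$\|\Lambda^2R(Y)\|\le\e^{-(1-3\alpha)\gamma Y}$ from \eqref{area}. The
reflection $J=2|\ph\rangle\langle\ph|-1$ preserves $\|\cdot\|_K$ and satisfies
$JK=-K$ and $\langle\chi,J\chi\rangle=a^2-b^2$. Hence
\begin{align*}
\tfrac12(a^2-b^2)'&=\langle\chi,K\chi\rangle-\tRe\langle J\chi,B\chi\rangle\\
&\ge(1-\alpha)\gamma b^2-\alpha\gamma(a^2+b^2)\ge-\alpha\gamma(a^2-b^2).
\end{align*}
So $|\chi(Y)|^2\ge\e^{-2\alpha\gamma Y}$ and
$\kappa\le\e^{-(1-5\alpha)\gamma Y}$.

(b) Now $B$ is anti-Hermitian, and \eqref{area} gives
$\|\Lambda^2R(Y)\|\le\e^{-\gamma Y}$. With $y=v(Y-u)$ we have, almost
everywhere,
\[
a'\ge-yb,\qquad b'\le-\gamma b+ya.
\]
The function $\rho=2y/(\gamma+\sqrt{\gamma^2-4y^2})$ is absolutely continuous
and nonincreasing in $u$, and it solves $\gamma\rho-y=y\rho^2$. Therefore
\[
(a-\rho b)'\ge(\gamma\rho-y)b-y\rho a=-y\rho\,(a-\rho b).
\]
Since $a-\rho b=1$ at $u=0$ and $2y\rho=\gamma-\sqrt{\gamma^2-4y^2}$, we obtain
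\[
|\chi(Y)|^2\ge\exp\Big(-\gamma Y+\int_0^Y\sqrt{\gamma^2-4y^2}\,\D u\Big).
\]
As $2y\le\gamma(1-u/Y)$, the integral is at least
$\gamma Y\int_0^1\sqrt{1-x^2}\,\D x=\pi\gamma Y/4$.
\end{proof}

\section{Construction of the schedules}

Let $E(s)$, $s\in\R$, be the lowest eigenvalue of $H(s)$ and let
$K(s)=H(s)-E(s)$. On $[0,1]$ we choose the phase of the ground state so that
$\langle\ph,\ph'\rangle=0$. Then $K\ph'=-(V-E')\ph$, and so
$|\ph'(s)|\le1/g(s)$ for a path in $\cC(g)$.

A path with gap of order $h$ has room for about $1/h$ avoided crossings. The
next lemma shows that along most of the path $V$ acts much more weakly than at
a crossing of the form \eqref{LZ}. It is the reason why no factor $\log(1/h)$
appears in Theorem~\ref{sharp}.

\begin{lemma}\label{concave}
Let $\gamma_0,\sigma_0>0$. There is a $1$-Lipschitz function
$\sigma:[0,1]\to(0,\sigma_0]$ with the following properties.

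{\rm(a)} For each $s$ there is a real number $e$ such that
$\pm\sigma(s)(V-e)\le K(s)+\gamma_0$.

{\rm(b)} For $\lambda<\sigma_0$ the set $\{\sigma\le\lambda\}$ has measure at
most $2\lambda^2/\gamma_0$.
\end{lemma}

\begin{proof}
The function $E$ is concave and $1$-Lipschitz, so $\nu=-E''$ is a positive
measure on $\R$ of mass at most $2$. For $\lambda\ge0$ put
\[
D(s,\lambda)=2E(s)-E(s+\lambda)-E(s-\lambda)
=\int(\lambda-|r-s|)_+\,\D\nu(r),
\]
and let $\sigma(s)$ be the largest $\lambda\le\sigma_0$ with
$D(s,\lambda)\le\gamma_0$. The Lipschitz bound follows from
$D(s',\lambda-|s-s'|)\le D(s,\lambda)$, valid for $\lambda\ge|s-s'|$. With
$\sigma=\sigma(s)$ and $e=(E(s+\sigma)-E(s-\sigma))/2\sigma$ we have
\[
0\le K(s\pm\sigma)=K(s)\pm\sigma(V-e)+\tfrac12D(s,\sigma),
\]
which gives (a). If $\sigma(s)\le\lambda<\sigma_0$, then
$D(s,\lambda)\ge\gamma_0$. Since $\int_\R D(s,\lambda)\,\D s\le2\lambda^2$,
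(b) follows.
\end{proof}

\begin{proposition}\label{upper1}
Let $G$ be a gap profile, let $M\ge1$, and let $F$ be a polynomial, positive on
$[0,1]$, such that $m(s):=\pi G(s)^2/(8F(s))\ge M$ there. For all sufficiently
small $h$, the schedule of length $h^{-2}\int_0^1\D s/F(s)$ defined by
$\dot s=h^2F(s)$, $s(0)=0$, has error at most
\[
C\,G_*^{-2}M\e^{-M}+\frac3{m(0)}+\frac3{m(1)}
\]
on all of $\cC(hG)$.
\end{proposition}

\begin{proof}
In this proof the constants in $\Or(\cdot)$ and the threshold for $h$ depend
only on $F$ and $G$. We apply Proposition~\ref{contour} with
$\cH(z)=H(s(z))$ and $\ph_t=\ph(s(t))$. For real $t$ write
$\gamma=hG(s(t))$, $v=h^2F(s(t))$ and $K=K(s(t))$, so that $m=\pi\gamma^2/8v$.
The schedule is a fixed real analytic function of $h^2t$. It is thus
holomorphic in a rectangle of height proportional to $h^{-2}$, where
\[
d(y):=s(t+\I y)-s(t)=\I vy+\Or(h^4y^2).
\]
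Take $\sigma$ from Lemma~\ref{concave} with $\gamma_0=hG_*$ and
$\sigma_0=\sqrt h$, and set
\[
b=\max\Big\{1,\frac{\sigma}{25\gamma}\Big\},\qquad Y(t)=\frac{b\gamma}{2v}.
\]
As a function of $s$, the product $b\gamma=\max\{\gamma,\sigma/25\}$ is
$1$-Lipschitz and at most $\sqrt h$. Hence $Y=\Or(h^{-3/2})$ and
$|\dot Y|\le\frac12+\Or(\sqrt h)\le1$. Moreover $|d(y)|\le2vy$ for
$0\le y\le Y$. We claim that
\begin{equation}\label{kbound}
\kappa(t+\I y)\le2\,\e^{-\pi\gamma y/4}\qquad\text{for }0\le y\le Y(t).
\end{equation}

Up to a scalar, the generator on the vertical segment is $K+d(y-u)V$. If
$b>1$, we may replace $V$ by $V-e$, with $e$ from Lemma~\ref{concave}(a). That
lemma implies $|\langle p,(V-e)q\rangle|\le\|p\|_K\|q\|_K/\sigma$, and we have
$|d|\le b\gamma=\sigma/25$. So Lemma~\ref{contraction}(a) applies, and
\eqref{kbound} follows from $4/5>\pi/4$.

If $b=1$, then $vy\le\gamma/2$ and $y=\Or(1/h)$. The generator differs by
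$\Or(h^2)$ from that of Lemma~\ref{contraction}(b), whose propagators are
contractions. By Duhamel's formula the two matrices $R(y)$ differ by $\Or(h)$.
Since $\gamma y=\Or(1)$, the two estimates of Lemma~\ref{contraction}(b) yield
\eqref{kbound} for small $h$.

Let $\Gamma$ consist of the graph of $Y$ and the two vertical segments joining
it to $0$ and $T$. On $\Gamma$ we have
$|\ph_t\wedge\cH(z)\ph_t|\le|d|\le2vy$ and $|\partial_t\ph_t|\le v/\gamma$.
Each vertical segment contributes at most
\[
\int_0^\infty4vy\,\e^{-\pi\gamma y/4}\,\D y=\frac{8}{\pi m}\le\frac3m .
\]
On the graph, $\pi\gamma Y/4=mb$ and $|\D z|\le2\,\D t$. Its contribution is at
most
\[
\int_0^T2\e^{-mb}\Big(2b\gamma+\frac v\gamma\Big)\D t
\le13\int_0^1mb\,\e^{-mb}\,\frac{\D s}\gamma
\le\frac{13M\e^{-M}}{hG_*}\int_0^1b\,\e^{1-b}\,\D s .
\]
If $b\le\lambda$, then $\sigma\le25\lambda h$. So the set $\{b\le\lambda\}$ has
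measure at most $1250\lambda^2h/G_*$. This follows from
Lemma~\ref{concave}(b) if $25\lambda h<\sqrt h$, and is trivial otherwise.
Summing over the sets $\{j\le b<j+1\}$, we find that the last integral is at
most $Ch/G_*$.
\end{proof}

For high precision the two ends need more care. We smooth the local schedule
with a kernel that decays double exponentially.

\begin{proposition}\label{upper2}
Let $g$ be a gap profile, $\ell=\int_0^1\D s/g(s)$ and $\eps\le\e^{-3}$. Then
\[
T_*(g,\eps)\le C\log\frac\ell\eps\,\Big[\int_0^1\frac{\D s}{g(s)^2}
+\Big(\frac1{g(0)}+\frac1{g(1)}\Big)\log N\Big].
\]
\end{proposition}

\begin{proof}
Let $a\in(0,1]$ be an absolute constant to be fixed below, and put $L=\ell/a$.
Define a continuous function $r:\R\to[0,1]$ by $r=0$ on $(-\infty,0]$,
$r'=ag(r)$ on $[0,L]$, and $r=1$ on $[L,\infty)$. Then $\gamma(x)=g(r(x))$
satisfies $|(\log\gamma)'|\le a$, and hence
\begin{equation}\label{slow}
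\Big|\frac{\gamma(x)}{\gamma(x')}-1\Big|+\frac{|r(x')-r(x)|}{\gamma(x)}
\le2a|x-x'|\,\e^{|x-x'|}.
\end{equation}
The left hand side vanishes unless $|x-x'|\ge\omega(x)$, where $\omega(x)$ is
the distance from $x$ to $[0,L]$.

Let $k(z)=k_0\exp(-\cosh z)$ with $\int_\R k=1$. The convolutions
$\tilde r=k*r$ and $w=k*(1/\gamma)$ are holomorphic for $|\tIm z|<\pi/2$. For
$z=x+\I y$ with $0\le y\le1$ we have $|k(z)|\le k_0\exp(-\frac12\cosh x)$, and
$\int k(z-x')\,\D x'=1$ by Cauchy's theorem. So \eqref{slow} implies
\begin{equation}\label{smooth}
|\gamma(x)w(z)-1|+\frac{|\tilde r(z)-r(x)|}{\gamma(x)}
\le Ca\exp\big(-\tfrac14\cosh\omega(x)\big),
\end{equation}
with $C$ independent of $a$. For $\Theta,X\ge1$ we define a schedule
parametrically by
\[
t=\Theta\int_{-X}^xw(x')\,\D x',\qquad s=\tilde r(x),\qquad -X\le x\le L+X .
\]

In the variable $x$ the Hamiltonian is $\cH(z)=\Theta w(z)H(\tilde r(z))$. We
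take $\ph_x=\ph(r(x))$, which equals $\ph(0)$ at $-X$ and $\ph(1)$ at $L+X$.
With $\gamma=\gamma(x)$ and $K=K(r(x))$, the matrix $\cH(z)$ equals
$(\Theta/\gamma)(K+B)$ up to a scalar, where
\[
B=(\gamma w(z)-1)K+\gamma w(z)\,(\tilde r(z)-r(x))\,V .
\]
By \eqref{smooth} we can fix $a$ so small that $|\gamma w|\le2$ and
Lemma~\ref{contraction}(a) applies. This gives
$\kappa(x+\I y)\le\e^{-4\Theta y/5}$. Furthermore,
\[
|\ph_x\wedge\cH(z)\ph_x|\le C\Theta\exp\big(-\tfrac14\cosh\omega(x)\big),
\qquad|\partial_x\ph_x|\le a\,\mathbf 1_{[0,L]}(x).
\]
We use Proposition~\ref{contour} on the polygon through $-X$, $-X+\I$,
$L+X+\I$ and $L+X$. Since $\ell\ge1$, the error is at most
\[
C\Theta\ell\,\e^{-4\Theta/5}+C\exp(-\tfrac14\cosh X).
\]
This is less than $\eps$ for $\Theta=C'\log(\ell/\eps)$ and $X=\log N+C'$ with
a large absolute constant $C'$. The length of the schedule is at most
\[
2\Theta\int_{-X}^{L+X}\frac{\D x}{\gamma(x)}
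=2\Theta\Big[\frac1a\int_0^1\frac{\D s}{g(s)^2}
+\frac X{g(0)}+\frac X{g(1)}\Big].\qedhere
\]
\end{proof}

\section{Lower bounds: a single avoided crossing}

From now on $s$ is an arbitrary schedule of length $T$, and
$S(t)=\int_0^ts(t')\,\D t'$. We will use the two-constants theorem
\cite[Section~4.3]{Ra} in the following form. Let $f$ be holomorphic with
$|f|\le1$ in a half-plane or a half-strip. Suppose that $f$ extends
continuously to a boundary interval, on which $|f|\le\eps$. Then
$|f(z)|\le\eps^{\theta}$, where $\theta$ is the harmonic measure of the
interval at $z$.

A schedule with jumps need not spend any time near a given value of $s$. The
appropriate substitute for the occupation time is the measure
\[
\D\tau(\xi)=\frac1\pi\Big|\int_0^T\e^{2\I(\xi t-S(t))}\,\D t\Big|^2\D\xi .
\]
By Plancherel's theorem $\tau(\R)=T$. Hence its Poisson integral
\[
P_y(k)=\frac1\pi\int\frac{y\,\D\tau(\xi)}{(\xi-k)^2+y^2}
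\]
satisfies $\int_\R P_y(k)\,\D k=T$ for every $y>0$.

\begin{proposition}\label{poisson}
Let $J=(k_0-\rho,k_0+\rho)\subset(0,1)$, $\delta>0$ and $y\ge2\delta$. Assume
that the schedule has error at most $\eps$ on \eqref{LZ} for every $k\in J$.
Put $q=\delta/y$ and $\beta=\min\{1,\delta/\rho'\}$, where $\rho'\ge0$ is the
distance from $J$ to $\{0,1\}$. Then
\[
\theta N\le\beta^2+2q^2
+(1+2q^2)\Big(q+\sqrt{\tfrac\pi2\,\delta^2P_y(k_0)}\Big)^2 .
\]
Here $\theta>0$ depends only on $y/\rho$ and tends to $1$ as $y/\rho\to0$.
\end{proposition}

\begin{proof}
For $0<\tRe k<1$ let
\[
m_0(k)=\frac{-\delta}{k+\sqrt{k^2+\delta^2}},\qquad m_1(k)=-m_0(1-k),
\]
with the principal square root. For real $k$, the vector $(1,m_0)$ spans the
ground state of $H(0)$ and $(1,m_1)$ spans the excited state of $H(1)$. We
have $|m_0|\le\delta/\tRe k$ and $m_0-1/m_0=2k/\delta$. The identity excludes
$|m_0|=1$, so $|m_0|<1$ by continuity. It then also gives $|m_0|\le q$ when
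$|\tIm k|=y$. The corresponding statements hold for $m_1$.

After subtraction of a scalar, the Schr\"odinger equation reads
\[
\I\dot\psi_1=\delta\psi_2,\qquad
\I\dot\psi_2=\delta\psi_1+2(k-s(t))\psi_2 .
\]
We solve it with $\psi(0)=(1,m_0)$ and consider the holomorphic function
$A(k)=\psi_1(T)+m_1\psi_2(T)$. Since
\begin{equation}\label{norm}
\partial_t|\psi|^2=4\,\tIm k\,|\psi_2|^2,
\end{equation}
we have $|A|\le1+\beta^2$ in the half-strip $\tRe k\in J$, $\tIm k<0$. On $J$
the assumption gives $|A|\le(1+\beta^2)\eps$. Let $\theta$ be the harmonic
measure of $J$ at $k_0-\I y$ in this half-strip. Then
\begin{equation}\label{above}
\log|A(k_0-\I y)|\le\beta^2-\theta N .
\end{equation}

It remains to bound $A$ from below at $k=k_0-\I y$. The ratio
$m=\psi_2/\psi_1$ obeys
\[
\dot m=-2ym-2\I(k_0-s(t))m-\I\delta(1-m^2).
\]
Because $\delta(1+q^2)<2yq$, the bound $|m|\le q$ persists on $[0,T]$. In
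particular $\psi_1$ does not vanish. Let $\|\cdot\|_2$ be the norm of
$L^2(0,T)$. From \eqref{norm} and
$|A|\ge(1-q^2)(1+q^2)^{-1/2}|\psi(T)|$ we get
\begin{equation}\label{below}
\log|A(k_0-\I y)|\ge-2q^2-2y\|m\|_2^2 .
\end{equation}
Put $f(t)=\e^{2\I(k_0t-S(t))}\mathbf 1_{[0,T]}(t)$ and
$e_y(t)=\e^{-2yt}\mathbf 1_{[0,\infty)}(t)$. On $[0,T]$ the equation for $m$
is equivalent to
\[
fm=m_0\,e_y-\I\delta\,e_y*f+\I\delta\,e_y*(fm^2).
\]
By Young's inequality the last term has norm at most $\frac12q^2\|m\|_2$. By
Plancherel's theorem,
\[
2y\|e_y*f\|_2^2\le\int\frac{2y\,\D\tau(\xi)}{4y^2+4(\xi-k_0)^2}
=\frac\pi2P_y(k_0).
\]
Consequently
\[
(1-\tfrac12q^2)\sqrt{2y}\,\|m\|_2\le q+\sqrt{\tfrac\pi2\,\delta^2P_y(k_0)} .
\]
Since $(1-\frac12q^2)^{-2}\le1+2q^2$ for $q\le\frac12$, the claim follows from
\eqref{above} and \eqref{below}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For the upper bound take $M=N+\log(1+N)+C_G$ in Proposition~\ref{upper1}.
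Then $M\e^{-M}\le(2+C_G)\e^{-C_G}\eps$, so for large $C_G$ the first error
term is at most $\eps/2$. Choose a continuous function $m>M$ which exceeds
$12/\eps$ at $0$ and $1$ and is close to $M$ in $L^1$. Approximating
$\pi G^2/8m$ uniformly by a polynomial $F$, we obtain schedules with error at
most $\eps$ and with $h^2T=\int_0^1\D s/F$ arbitrarily close to $MI_G$.

For the lower bound fix $\rho\in(0,\frac14)$ and $y>0$, and let a schedule
have error at most $\eps$ on $\cC(hG)$. For $k_0\in[2\rho,1-2\rho]$ put
$2\delta=h(G(k_0)+2\rho)$. If $h\le2\rho$ and $|k-k_0|<\rho$, then \eqref{LZ}
belongs to $\cC(hG)$. Indeed, its gap is at least $2\delta\ge hG(s)$ for
$|s-k|\le\rho$, and at least $2\rho$ elsewhere. In Proposition~\ref{poisson}
we now have $\beta,q=\Or(h)$. Thus, uniformly in $k_0$ and in the schedule,
\[
\frac\pi8\,h^2\,(G(k_0)+2\rho)^2\,P_y(k_0)\ge\theta N-\Or(h).
\]
Solving for $P_y(k_0)$ and integrating over $k_0$ gives
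\[
\liminf_{h\to0}h^2\,T_*(hG,\eps)\ge
\frac8\pi\,\theta N\int_{2\rho}^{1-2\rho}\frac{\D k}{(G(k)+2\rho)^2}.
\]
We let $y\to0$ and then $\rho\to0$.
\end{proof}

For a general profile the height $y$ has to vary with $k_0$. Integration over
$k_0$ is then replaced by a covering argument.

\begin{lemma}\label{covering}
Let $\nu$ be a finite positive measure on $\R$, and let $g$ be a positive
measurable function on a measurable set $Z\subset\R$. If
\[
g(x)^3\int\frac{\D\nu(\xi)}{(\xi-x)^2+g(x)^2}\ge1\qquad\text{for all }x\in Z,
\]
then $\int_Zg(x)^{-2}\,\D x\le C\nu(\R)$.
\end{lemma}

\begin{proof}
Let $c_0=1/50$. For a half-open dyadic interval $I$ let $3I$ be the union of
$I$ and its two neighbours. For every $x\in Z$ there is such an $I$ with
\[
x\in3I,\qquad|I|\ge g(x),\qquad\nu(I)\ge c_0|I|^{3/2}g(x)^{-5/2}.
\]
Otherwise $\nu([x-r,x+r])\le3c_0r^{3/2}g(x)^{-5/2}$ for all $r=2^j\ge g(x)$,
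and the integral in the hypothesis would be at most
\[
\sum_r4r^{-2}\nu([x-r,x+r])\le42c_0\,g(x)^{-3}<g(x)^{-3}.
\]
The interval $I$ satisfies $|I|\nu(I)\ge c_0$ and
$g(x)^{-2}\le C\nu(I)^{4/5}|I|^{-6/5}$. With sums restricted to dyadic
intervals such that $|I|\nu(I)\ge c_0$, it follows that
\[
\int_Z\frac{\D x}{g(x)^2}\le C\sum_I\frac{\nu(I)}{(|I|\nu(I))^{1/5}}
=C\int\sum_{I\ni\xi}(|I|\nu(I))^{-1/5}\,\D\nu(\xi).
\]
The quantity $|I|\nu(I)$ at least doubles when $I$ is replaced by its parent.
So the inner sum is bounded by an absolute constant.
\end{proof}

\begin{proposition}\label{bulk}
There is an absolute constant $\eps_0>0$ such that for every gap profile $g$
and every $\eps\le\eps_0$
\[
T_*(g,\eps)\ge cN\Big[\int_0^1\frac{\D s}{g(s)^2}
-\frac9{g(0)}-\frac9{g(1)}\Big].
\]
\end{proposition}

\begin{proof}
Let a schedule have error at most $\eps$ on $\cC(g)$, and let
$Z=\{s:g(s)\le\min\{s,1-s\}\}$. For $k_0\in Z$ take $\rho=g(k_0)$,
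$\delta=2\rho$ and $y=4\rho$. If $|k-k_0|<\rho$, the gap of \eqref{LZ} is at
least $|s-k|+2\rho\ge g(s)$. So Proposition~\ref{poisson} applies with an
absolute constant $\theta$. For large $N$ it gives
$g(k_0)^2P_{4g(k_0)}(k_0)\ge cN$. Lemma~\ref{covering} with $\nu=C\tau/N$ now
shows that $T\ge cN\int_Zg^{-2}$.

If $g(s)>s$, then $g(s)\ge g(0)-s$ implies $3g(s)\ge g(0)+s$. These points
contribute at most $9/g(0)$ to $\int_0^1g^{-2}$. In the same way, the points
with $g(s)>1-s$ contribute at most $9/g(1)$.
\end{proof}

\section{Lower bounds: switching on and off}

We now show that a successful schedule must begin very gently. As $S(t)$
grows from an exponentially small value, each reduction of $\log(1/S)$ by a
fixed factor takes a time of order $N/g(0)$, and about $\log N$ such
reductions are needed.

\begin{proposition}\label{ends}
There is an absolute constant $\eps_0>0$ such that for every gap profile $g$,
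for $j\in\{0,1\}$ and for $\eps\le\min\{\eps_0,g(j)^2\}$
\[
T_*(g,\eps)\ge\frac{c\,N\log N}{g(j)} .
\]
\end{proposition}

\begin{proof}
Let $j=0$ and $\gamma=g(0)$, and let a schedule have error at most $\eps$ on
$\cC(g)$. We may assume $T\le N^2/\gamma$. For
$\zeta\in[\frac54,\frac32]$ and real $\mu,\eta$ with
$|\mu|,|\eta|\le\frac14$ consider
\[
H(s)=\begin{pmatrix}0&\eta s\\ \eta s&\zeta\gamma+(\zeta+\mu)s\end{pmatrix}.
\]
The gap is at least $\gamma+s\ge g(s)$. After subtraction of the scalar
$(\zeta+\mu)s/2$, which does not affect the error, this path belongs to
$\cC(g)$.

We first pass to the term of first order in $\eta$. Let
$\lambda=\zeta\gamma+\zeta+\mu\ge1$. The excited state of $H(1)$ is
$(\sin\alpha,\cos\alpha)$ with $\alpha=\frac12\arctan(2\eta/\lambda)$. Let
$A(\eta)$ be its scalar product with $U(T)(1,0)$, so that $|A(\eta)|\le\eps$.
Conjugation with $\mathrm{diag}(1,-1)$ shows that $A$ is odd. Duhamel's
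formula gives $\|\partial_\eta^nU(T)\|\le T^n$, hence
$|A'''|\le C(1+T)^3$. Taylor's formula at $\eta=\eps^{1/3}/(1+T)$ yields
\[
|A'(0)|\le C\eps^{2/3}(1+T)\le CN^2\eps^{1/6}\le\e^{-M},\qquad M:=N/7,
\]
if $\eps_0$ is small. Extend the schedule by $s(t)=1$ for $t>T$, and put
$\vartheta(t)=\gamma t+S(t)$ and $\Phi=\zeta\vartheta+\mu S$. First order
perturbation theory gives
\begin{equation}\label{first}
\I\,\e^{\I\Phi(T)}A'(0)=\int_0^T\e^{\I\Phi}\,\D S+\frac\I\lambda\,\e^{\I\Phi(T)}
=\lim_{\kappa\downarrow0}\int_0^\infty\e^{\I\Phi(t)-\kappa t}\,\D S(t),
\end{equation}
and the limit is uniform in $\mu$.

Next we average over $\mu$. For even $n\ge2$ let
\[
f_n(x)=\sin^n\Big(\frac x{8n}\Big)\Big(\frac{\sin(x/16)}{x/16}\Big)^2 .
\]
This is the Fourier transform of a measure on $[-\frac14,\frac14]$ of total
variation at most $1$. Moreover $f_n\ge0$, $\int_0^\infty f_n\le8\pi$, and
\begin{equation}\label{fn}
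\tfrac12\big(x/16n\big)^n\le f_n(x)\le x^n\qquad\text{for }0\le x\le1 .
\end{equation}
Integrating \eqref{first} against this measure, we obtain
\begin{equation}\label{window}
\Big|\int_0^\infty\e^{\I\zeta\vartheta(t)}f_n(S(t))\,\D S(t)\Big|\le\e^{-M}
\qquad\text{for }\tfrac54\le\zeta\le\tfrac32 .
\end{equation}

For $u>0$ let $t_u$ be the first time at which $S=\e^{-u}$, and let
$\vartheta_u=\vartheta(t_u)$. Since $t_u\le T+1$, we have
$0\le\vartheta_u\le\gamma T+2$. Given $u\in[\sqrt M,M]$, choose an even
$n\in[M/u,3M/u]$ and define
\[
\Psi(\zeta)=\int_{t_u}^\infty
\e^{\I\zeta(\vartheta(t)-\vartheta_u)}f_n(S(t))\,\D S(t).
\]
This function is holomorphic in the upper half-plane, continuous on its
closure, and bounded by $8\pi$. The interval $[0,t_u]$ contributes at most
$\e^{-nu}\le\e^{-M}$ to \eqref{window}, so $|\Psi|\le2\e^{-M}$ on
$[\frac54,\frac32]$. Let $\theta$ be the harmonic measure of this interval at
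$\I$. The two-constants theorem gives
\[
\Psi(\I)\le8\pi\,\e^{-\theta M}.
\]

At $\zeta=\I$ the integrand is nonnegative. Put $u'=\theta u/16$ and keep only
the times $t\le t_{u'}$ with $S(t)\ge\frac12\e^{-u'}$. For large $M$ they lie
beyond $t_u$, and \eqref{fn} gives
\[
\Psi(\I)\ge\tfrac14\,\e^{-(\vartheta_{u'}-\vartheta_u)}\,
\e^{-(n+1)u'}(32n)^{-n}.
\]
Here $(n+1)u'\le\theta M/4$. Also $n\le3\sqrt M$, so $n\log(32n)=o(M)$.
Comparing the two bounds for $\Psi(\I)$ we find, for $M$ larger than an
absolute constant,
\[
\vartheta_{\theta u/16}-\vartheta_u\ge\theta M/2
\qquad\text{whenever }\sqrt M\le u\le M .
\]
We apply this to $u=M(\theta/16)^i$, $i=0,1,\dots$, as long as $u\ge\sqrt M$.
There are at least $c\log M$ such values. Summation gives
$\gamma T+2\ge cM\log M$, which proves the claim for $j=0$.

For $j=1$ exchange $H_0$ and $H_1$, and replace $g(s)$ by $g(1-s)$ and $s(t)$
by $1-s(T-t)$. We have used only real symmetric matrices. For these the
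propagator is replaced by its transpose, and the error is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Since $\ell\le1/g_*\le1/\eps$, the upper bound follows from
Proposition~\ref{upper2}. For the lower bound, add the estimate of
Proposition~\ref{bulk} to the two estimates of Proposition~\ref{ends}. If
$\eps_0$ is small enough, the terms of order $N\log N/g(j)$ absorb the
negative terms of order $N/g(j)$, and we obtain $T_*(g,\eps)\ge c\,\mathcal T$.
\end{proof}

\end{document}
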